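\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}
\numberwithin{equation}{section}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recall}[equation]{Recall}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\UU}{\mathcal U}
\newcommand{\uz}{\mathcal U_{\Z}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\um}{\mathfrak U^{ma+}}
\newcommand{\Mq}{\mathfrak M}
\newcommand{\Lq}{\mathfrak L}
\newcommand{\Pq}{\mathfrak P}
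\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the integral form of symmetric Kac-Moody algebras\\ and the embeddings of their maximal groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every symmetric generalized Cartan matrix we prove that the Kostant-Tits integral form of the enveloping algebra is the whole stabilizer of Borcherds' integral form of the lattice vertex algebra, provided that the lattice contains fundamental weights. We then settle, for symmetric matrices and over every field, an injectivity question left open by Marquis: the homomorphisms between the pro-unipotent groups $\um(k)$ of maximal Kac-Moody groups which come from simply laced covers and from $\pi$-systems are injective. This was known under the hypothesis of Gabber-Kac simplicity, which can fail in positive characteristic.
\end{abstract}

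\tableofcontents

\section{Introduction}

Recall that a generalized Cartan matrix $A$ determines a Kac-Moody algebra, and that the divided powers of the Chevalley generators generate a subring $\uz$ of its enveloping algebra $\UU$. The group-like elements in the completed positive part of $\uz\otimes k$ form the pro-unipotent radical $\um_A(k)$ of a Borel subgroup of the maximal Kac-Moody group over the field $k$.

Our purpose is to give, for symmetric $A$, a criterion for an element of $\UU$ to belong to $\uz$, and to deduce that the natural homomorphisms between the groups $\um(k)$ are injective in every characteristic.

\medskip
The ring $\uz$ was introduced by Kostant \cite{Ko} in finite type, by Garland \cite{Ga} in affine type and by Tits \cite{Ti} in general. The maximal groups are due to Mathieu and Rousseau (see \cite{Ro}, \cite{Ma2}).

When $A$ is symmetric there is a second integral structure. If $L$ is an even lattice containing the root lattice, then $\UU$ acts by vertex operators on the lattice vertex algebra $V$ of $L$ (\cite{FK}, \cite{Fr}, \cite{Bo1}). Borcherds defined an explicit integral form $V_\Z$ of $V$ and showed that the divided powers preserve it (\cite{Bo1}; see also \cite{Pr}, \cite{Bo2}, \cite{Mc}). So the stabilizer of $V_\Z$ in $\UU$ contains $\uz$. We know of no proof of the opposite inclusion in indefinite type.

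\medskip
The problem about groups comes from the work of Marquis \cite{Ma1}. He constructs homomorphisms
$$\um_A(k)\longrightarrow\um_B(k)$$
in two situations: when $B$ is a simply laced cover of $A$ in the sense of \cite{HKL}, and when $A$ is the matrix of a linearly independent $\pi$-system of real roots of $B$. Their kernels act trivially on the building of $A$. So they are injective if the maximal group of $A$ is \emph{Gabber-Kac simple}, that is, has no nontrivial normal subgroup inside $\um_A(k)$.

This hypothesis holds for symmetrizable $A$ in characteristic zero. In characteristic $p$ Marquis himself gives counterexamples to it, symmetric ones among them, and the injectivity is left open. Nor can one simply pass to the Lie algebras, where the corresponding map may have a kernel (see example \ref{e8}).

\medskip
We prove the following results for symmetric matrices.

\begin{itemize}
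\item[i)] If $L$ contains fundamental weights, the stabilizer of $V_\Z$ in $\UU$ is exactly $\uz$ (theorem \ref{main}). For $E_{10}$ one can take for $L$ the root lattice itself.
\item[ii)] The homomorphism attached to any finite covering of the Dynkin graph, in particular to a simply laced cover, is a closed immersion of group schemes over $\Z$ (theorem \ref{cover}).
\item[iii)] The homomorphism attached to a linearly independent $\pi$-system is injective over every field (theorem \ref{pisystem}).
\end{itemize}

The symmetry of $A$ is essential to our proofs. We do not settle the injectivity for non symmetric matrices, and we make no claim about Gabber-Kac simplicity itself.

\medskip
Here is the plan of the paper.

Section \ref{forms} fixes the notations for the two integral structures and for the symmetric polynomials which relate them.

In section \ref{vertex} we write the matrix coefficients of $V$ as iterated residues and collect the properties of these residues that are needed later.

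Section \ref{positive} treats the positive part of $\UU$. The residues are identified with integrals of tautological classes over the Lagrangian cycles in Nakajima's quiver varieties. The decisive input is then the integral Kirwan surjectivity theorem of McGerty and Nevins \cite{MN}. The correspondences and the induction on irreducible components that we use are those of Lusztig \cite{Lu} and Nakajima \cite{Na2}, and their description by residues is familiar from the theory of shuffle algebras (see \cite{Ne}). A related purity statement, for the Jucys-Murphy center of cyclotomic KLR algebras, is obtained from quiver varieties in \cite{HMSW}.

In section \ref{whole} we pass from the positive part to the whole of $\UU$.

Section \ref{coverings} deals with coverings: we deform the residues and show that integrality can be tested on forests. Coverings arise from deformations in a similar way in Webster's unfurling of KLR algebras \cite{Web}, and trees are reached through iterated abelian coverings in \cite{Wei}. In characteristic zero, folding into trees is also the starting point of the recent proof of the non symmetrizable Gabber-Kac theorem \cite{CSY}.

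Section \ref{pi} deals with $\pi$-systems. When the $\pi$-system does not span a primitive sublattice, only some of the matrix coefficients are available. A congruence modulo $p$ (proposition \ref{frob}) recovers powers of the missing ones.

A list of symbols closes the paper.

\section{Integral forms and symmetric polynomials}\label{forms}

In this section we introduce the objects to be compared. All rings of coefficients are commutative.

\begin{notation}\label{graph}
$\Gamma$ is a finite graph without loops, with vertex set $I$ and with $m_{ij}$ edges between $i$ and $j$. We orient it arbitrarily: the edge $\kappa$ goes from $\kappa'$ to $\kappa''$. Its matrix $A=(a_{ij})$ is given by $a_{ii}=2$ and $a_{ij}=-m_{ij}$ for $i\neq j$. Every symmetric generalized Cartan matrix arises in this way.

The root lattice is $Q=\bigoplus_i\Z\alpha_i$, with $(\alpha_i|\alpha_j)=a_{ij}$, and $Q_+=\sum_i\N\alpha_i$. For $\beta=\sum_i\beta_i\alpha_i\in Q$ and $\lambda\in\N^I$ we set
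$$d(\lambda,\beta)=\sum_i\lambda_i\beta_i-\tfrac12(\beta|\beta).$$
We write $\lambda\geq\beta$ when $\lambda_i\geq\beta_i$ for all $i$.
\end{notation}

\begin{definition}\label{env}
$\UU=\UU(\Gamma)$ is the $\Q$-algebra generated by $e_i,f_i,\alpha_i^\vee$ ($i\in I$) with the Chevalley-Serre relations of $A$. The subalgebras generated by the $e_i$'s, the $f_i$'s and the $\alpha_i^\vee$'s are $\UU^+=\bigoplus_{\beta\in Q_+}\UU^+_\beta$, $\UU^-$ and $\UU^0$. The antiautomorphism exchanging $e_i$ and $f_i$ is denoted by $\Omega$.

The subrings $\uz^+$ and $\uz^-$ are generated by the elements $e_i^{(n)}=e_i^n/n!$ and $f_i^{(n)}=f_i^n/n!$ respectively, and together they generate $\uz$. The elements of $\uz$ are called \emph{integral}. Finally $\uz^0$ is the ring of the polynomials in the $\alpha_i^\vee$'s which take integer values on $\Z^I$.
\end{definition}

\begin{recall}[\cite{Ti}, {\cite[Chapter 7]{Ma2}}]\label{triang}
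Multiplication is an isomorphism $\uz^+\otimes\uz^0\otimes\uz^-\cong\uz$.
\end{recall}

\begin{definition}\label{group}
For a ring $k$ put $\UU^+_{k,\beta}=(\uz^+\cap\UU^+_\beta)\otimes k$. The group $\um(k)$ consists of the group-like elements of $\prod_\beta\UU^+_{k,\beta}$, that is, of the sums $u=\sum_\beta u_\beta$ such that $u_0=1$ and the coproduct of $u_\beta$ is $\sum_{\beta'+\beta''=\beta}u_{\beta'}\otimes u_{\beta''}$. Thus $\um$ is the spectrum of the graded dual of $\uz^+$.
\end{definition}

\begin{remark}\label{pure}
Let $\iota:X\to X'$ be a homomorphism of free abelian groups of finite rank. Suppose that every $x\in\Q\otimes X$ with $\iota(x)\in X'$ lies in $X$. Then $\iota$ is injective with torsion free cokernel. Hence $\iota\otimes k$ is injective for every ring $k$, and the transpose of $\iota$ is surjective.
\end{remark}

\begin{notation}\label{sym}
Let $\beta\in Q_+$. Take $\beta_i$ variables ``of colour $i$'' for each $i$, and let $\Sy_\beta$ be the ring of the polynomials over $\Z$ which are symmetric in the variables of each colour. Given a word $\mathbf i=(i_1,\dots,i_N)$ of weight $\sum_a\alpha_{i_a}=\beta$, we call these variables $z_1,\dots,z_N$, where $z_a$ has colour $i_a$.

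If $H_i(z)=1+\sum_{n>0}h_{i,n}z^n$ for $i\in I$, then
\begin{equation}\label{cauchy}
\prod_aH_{i_a}(z_a)=\sum_\nu m_\nu h_\nu .
\end{equation}
Here the monomial symmetric polynomials $m_\nu$ form a $\Z$-basis of $\Sy_\beta$, and the $h_\nu$'s are distinct monomials in the $h_{i,n}$'s.
\end{notation}

\begin{definition}\label{fock}
Let $L$ be an even lattice. Let $M=\bigoplus_{n\geq0}M^n$ be the symmetric algebra over $\Q$ on the elements $\gamma(-n)$ ($\gamma\in L$, $n>0$), which are linear in $\gamma$ and have degree $n$. Set
$$H_\gamma(z)=\exp\Big(\sum_{n>0}\gamma(-n)\frac{z^n}{n}\Big),$$
and let $M_\Z$ be the ring generated by the coefficients of all the $H_\gamma$'s. The lattice vertex algebra and Borcherds' integral form are
$$V=\bigoplus_{\mu\in L}Mv_\mu,\qquad V_\Z=\bigoplus_{\mu\in L}M_\Z v_\mu .$$
The \emph{conformal weight} of $M^nv_\mu$ is $n+\frac12(\mu|\mu)$.
\end{definition}

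\begin{remark}\label{poly}
Since $H_{\gamma+\eta}=H_\gamma H_\eta$, the ring $M_\Z$ is the polynomial ring on the nonconstant coefficients of the $H_\gamma$'s, for $\gamma$ in any basis of $L$. So a ring homomorphism $M_\Z\to C$ is the same thing as a group homomorphism $L\to1+zC[[z]]$.
\end{remark}

\begin{definition}\label{adapted}
An even lattice $L\supseteq Q$ is \emph{adapted} to $A$ if it contains elements $\varpi_i$ such that $(\varpi_i|\alpha_j)=\delta_{ij}$.

In this case $\gamma\mapsto\sum_i(\gamma|\varpi_i)\alpha_i$ is a projection of $L$ onto $Q$, so that the $\alpha_i$'s are part of a basis of $L$. Adapted lattices always exist: take $Q\oplus\bigoplus_i\Z\varpi_i$ with $(\varpi_i|\varpi_j)=0$.
\end{definition}

\section{Vertex operators and iterated residues}\label{vertex}

\begin{recall}[\cite{FK}, \cite{Fr}, \cite{Bo1}]\label{vo}
Let $L$ be an even lattice and let $\epsilon:L\times L\to\{\pm1\}$ be bimultiplicative, with $\epsilon(\gamma,\eta)\epsilon(\eta,\gamma)=(-1)^{(\gamma|\eta)}$. The vertex operator $Y_\gamma(z)$ of $v_\gamma$ is described by the following formula. If $P=\prod_sH_{\eta_s}(y_s)$, then
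\begin{multline}\label{product}
Y_{\gamma_1}(z_1)\cdots Y_{\gamma_N}(z_N)\,Pv_\mu=
\prod_a\epsilon(\gamma_a,\mu)z_a^{(\gamma_a|\mu)}\prod_{a<b}\epsilon(\gamma_a,\gamma_b)(z_a-z_b)^{(\gamma_a|\gamma_b)}\\
\cdot\prod_{a,s}\Big(1-\frac{y_s}{z_a}\Big)^{(\gamma_a|\eta_s)}\prod_aH_{\gamma_a}(z_a)\;Pv_{\mu+\gamma_1+\dots+\gamma_N},
\end{multline}
expanded for $|z_1|\gg\dots\gg|z_N|\gg|y_s|$. As a rational function, the factor indexed by $a<b$ does not change when $a$ and $b$ are exchanged.

For $(\gamma|\gamma)=2$ let $X_\gamma$ be the coefficient of $z^{-1}$ in $Y_\gamma(z)$. It is a locally nilpotent derivation of the vertex algebra $V$ and preserves the conformal weight. If $L\supseteq Q$, then $\UU$ acts on $V$: the generator $e_i$ acts as $X_{\alpha_i}$, $f_i$ acts as $\epsilon(\alpha_i,\alpha_i)X_{-\alpha_i}$, and $\alpha_i^\vee$ acts on $Mv_\mu$ as $(\alpha_i|\mu)$.
\end{recall}

\begin{lemma}[Borcherds]\label{stable}
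If $(\gamma|\gamma)=2$, then $X_\gamma^n/n!$ preserves $V_\Z$. In particular $\uz V_\Z\subseteq V_\Z$ when $L\supseteq Q$.
\end{lemma}

\begin{proof}
Let $v\in V_\Z$ and $D=\prod_{a<b}(z_a-z_b)$. By \eqref{product} we have $Y_\gamma(z_1)\cdots Y_\gamma(z_n)v=D^2G$, where $G$ is a symmetric series with coefficients in $V_\Z$. As $DG$ is alternating, the $n!$ terms of the other factor $D$ contribute equally to the coefficient of $(z_1\cdots z_n)^{-1}$.
\end{proof}

\begin{definition}\label{pairing}
For $\lambda\in\N^I$ and a word $\mathbf i$ of weight $\beta$ and length $N$ set
$$\omega_{\lambda,\beta}=\prod_az_a^{-\lambda_{i_a}}\prod_{\substack{a<b\\ i_a=i_b}}(z_a-z_b)^2\ \prod_\kappa\prod_{\substack{i_a=\kappa'\\ i_b=\kappa''}}(z_a-z_b)^{-1}.$$
As a function of the coloured variables it depends only on $\lambda$ and $\beta$. For $\varphi\in\Sy_\beta$ let $\langle\mathbf i,\varphi\rangle_\lambda$ be the coefficient of $(z_1\cdots z_N)^{-1}$ in the expansion of $\varphi\,\omega_{\lambda,\beta}$ for $|z_1|\gg\dots\gg|z_N|$.

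The degree of $\omega_{\lambda,\beta}$ is $-N-d(\lambda,\beta)$, so only the component of $\varphi$ of degree $d(\lambda,\beta)$ contributes. We can therefore allow $\varphi$ to be a symmetric power series with coefficients in any ring.
\end{definition}

\begin{remark}\label{coeff}
Let $\gamma_i$ ($i\in I$) and $\mu$ be elements of an even lattice such that $(\gamma_i|\gamma_j)=a_{ij}$ and $(\mu|\gamma_i)=-\lambda_i$. Then \eqref{product} gives
\begin{equation}\label{matrix}
X_{\gamma_{i_1}}\cdots X_{\gamma_{i_N}}v_\mu=\pm\Big\langle\mathbf i,\prod_aH_{\gamma_{i_a}}(z_a)\Big\rangle_\lambda\,v_{\mu+\sum_i\beta_i\gamma_i},
\end{equation}
with the same sign for all the words $\mathbf i$ of weight $\beta$.
\end{remark}

\begin{proposition}\label{descend}
Setting $\langle e_{i_1}\cdots e_{i_N},\varphi\rangle_\lambda=\langle\mathbf i,\varphi\rangle_\lambda$ defines a bilinear pairing $\UU^+_\beta\times\Sy_\beta\to\Q$. Moreover:

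i) $\langle x,\Sy_\beta\rangle_\lambda\subseteq\Z$ if $x$ is integral;

ii) if $\lambda\geq\beta$ and $\langle x,\Sy_\beta\rangle_\lambda=0$, then $x=0$.
\end{proposition}

\begin{proof}
Apply \eqref{matrix} in an adapted lattice, with $\gamma_i=\alpha_i$ and $\mu=-\sum_i\lambda_i\varpi_i$. By \eqref{cauchy} and remark \ref{poly}, the numbers $\pm\langle x,m_\nu\rangle_\lambda$ are the coordinates of $xv_\mu$ with respect to part of a $\Z$-basis of $V_\Z$, and its other coordinates vanish. So the pairing is well defined, and i) follows from lemma \ref{stable}.

By \eqref{product} we have $f_iv_\mu=0$. We also have $e_i^{\lambda_i+1}v_\mu=0$, because $d(\lambda,(\lambda_i+1)\alpha_i)<0$. Hence $\UU^+v_\mu$ is a $Q$-graded integrable lowest weight module, and by \cite[Corollary 10.4]{Ka} the annihilator of $v_\mu$ in $\UU^+$ is $\sum_i\UU^+e_i^{\lambda_i+1}$. This left ideal is zero in degree $\beta\leq\lambda$, which proves ii).
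\end{proof}

The same pairing describes the action of $\UU^-$.

\begin{lemma}\label{dual}
Let $L$ be adapted, $\mu=-\sum_i\lambda_i\varpi_i$ and $d=d(\lambda,\beta)$. For every $\varphi\in\Sy_\beta$ there exists $w\in V_\Z\cap M^dv_{\mu+\beta}$ such that
$$\Omega(x)w=\langle x,\varphi\rangle_\lambda v_\mu\qquad\text{for all }x\in\UU^+_\beta .$$
\end{lemma}

\begin{proof}
We may assume that $\varphi$ has degree $d$ and is a product of elementary symmetric polynomials, the $s$-th of which has degree $n_s$ in the variables of colour $j_s$. Let $w$ be the coefficient of $\prod_sy_s^{n_s}$ in $\prod_sH_{-\varpi_{j_s}}(y_s)v_{\mu+\beta}$.

The vectors $w$ and $v_\mu$ have the same conformal weight, so $f_{i_N}\cdots f_{i_1}w$ is a multiple of $v_\mu$. By \eqref{product}, up to a sign independent of the word, this multiple is the coefficient of $(z_1\cdots z_N)^{-1}$ in
$$\varphi(z_1^{-1},\dots,z_N^{-1})\;\omega_{0,\beta}(z_1,\dots,z_N)\prod_az_a^{\lambda_{i_a}-(\alpha_{i_a}|\beta)},\qquad|z_N|\gg\dots\gg|z_1|.$$
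Replacing each $z_a$ by $z_a^{-1}$ multiplies $\omega_{0,\beta}$ by $\pm\prod_az_a^{2-(\alpha_{i_a}|\beta)}$ and reverses the inequalities. So we obtain the coefficient of $z_1\cdots z_N$ in $\pm\varphi\,\omega_{\lambda,\beta}\prod_az_a^2$, which is $\pm\langle\mathbf i,\varphi\rangle_\lambda$. The sign is again independent of $\mathbf i$, so either $w$ or $-w$ has the required property.
\end{proof}

The last lemma of this section will be used in sections \ref{coverings} and \ref{pi}.

\begin{notation}\label{residues}
Let $R\in\CC(z_1,\dots,z_N)$ have as denominator a product of factors $z_a-c$ and $z_a-cz_b$ ($a\neq b$, $c\in\CC$). We denote by $\Res_\infty R$ the coefficient of $(z_1\cdots z_N)^{-1}$ in the expansion of $R$ for $|z_1|\gg\dots\gg|z_N|\gg1$. For $\mathbf c\in\CC^N$ we denote by $\Res_{\mathbf c}R$ the coefficient of $(y_1\cdots y_N)^{-1}$ in the expansion of $R(\mathbf c+\mathbf y)$ for $1\gg|y_1|\gg\dots\gg|y_N|$.
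\end{notation}

\begin{lemma}\label{local}
$\Res_\infty R=\sum_{\mathbf c}\Res_{\mathbf c}R$. A term of this sum vanishes unless, for every $a$, some factor of the denominator which involves $z_a$ and none of $z_1,\dots,z_{a-1}$ vanishes at $\mathbf c$.
\end{lemma}

\begin{proof}
$\Res_\infty R$ is the integral of $R$, divided by $(2\pi\sqrt{-1})^N$, over a product of large circles with rapidly decreasing radii. We shrink these circles one at a time, starting from $z_N$.

Suppose that $z_N,\dots,z_{a+1}$ already run over very small circles about $c_N,\dots,c_{a+1}$. The poles in $z_a$ which depend on $z_1,\dots,z_{a-1}$ lie outside the circle of $z_a$. The other poles lie inside, close to the finitely many points $c_a$ described in the statement. So the circle of $z_a$ can be replaced by small circles about these points, with radius much larger than the previous ones; a small circle about any other point would contribute zero. After $N$ steps we have the sum of the $\Res_{\mathbf c}R$.
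\end{proof}

\section{The integral form of $\UU^+$}\label{positive}

In this section $\lambda\in\N^I$ is fixed, and we prove the converse of proposition \ref{descend},i).

\begin{recall}[\cite{Na1}, \cite{Na2}]\label{quiver}
Let $\beta\in Q_+$ and let $E_i$ be complex vector spaces of dimension $\beta_i$. Consider linear maps $E_{\kappa'}\rightleftarrows E_{\kappa''}$ for every edge $\kappa$ and $\CC^{\lambda_i}\rightleftarrows E_i$ for every vertex $i$. Put
$$\tilde E_i=\CC^{\lambda_i}\oplus\bigoplus_{j\neq i}E_j^{\oplus m_{ij}}.$$
The maps leaving $E_i$ form a map $\sigma_i:E_i\to\tilde E_i$. The maps entering $E_i$, with a minus sign on those opposite to the orientation of an edge, form a map $\tau_i:\tilde E_i\to E_i$.

The quiver variety $\Mq(\beta)$ parametrizes the isomorphism classes of such data for which $\tau_i\sigma_i=0$ for all $i$, and the images of the $\CC^{\lambda_i}$'s generate $E=\bigoplus_iE_i$ under the edge maps. (This stability condition is the transpose of Nakajima's.) In particular every $\tau_i$ is surjective. The $E_i$'s are vector bundles on $\Mq(\beta)$.

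Let $\Lq(\beta)\subseteq\Mq(\beta)$ be the closed subset where the maps $E_i\to\CC^{\lambda_i}$ vanish and the edge maps act nilpotently. If $\Mq(\beta)$ is not empty, it is smooth of dimension $2d(\lambda,\beta)$, the variety $\Lq(\beta)$ is projective of pure dimension $d(\lambda,\beta)$, and its inclusion in $\Mq(\beta)$ is a homotopy equivalence \cite[\S5]{Na1}.
\end{recall}

\begin{notation}\label{cycles}
$Z(\beta)$ is the free abelian group on the irreducible components of $\Lq(\beta)$. It is the Chow group of $\Lq(\beta)$ in dimension $d(\lambda,\beta)$, and also its integral homology in degree $2d(\lambda,\beta)$.

We evaluate $\varphi\in\Sy_\beta$ at the Chern roots of the $E_i$'s and write $\int_c\varphi$ for the integral of the resulting class over $c\in Z(\beta)$. We say that $c$ \emph{represents} $x\in\UU^+_\beta$ if $\int_c\varphi=\langle x,\varphi\rangle_\lambda$ for all $\varphi\in\Sy_\beta$.
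\end{notation}

\begin{recall}[{McGerty-Nevins, \cite[Theorem 1.2]{MN}}]\label{kirwan}
The ring $H^*(\Mq(\beta),\Z)$ is generated by the Chern classes of the $E_i$'s.

Consequently, by the homotopy equivalence above and the universal coefficient theorem, every homomorphism $Z(\beta)\to\Z$ is of the form $c\mapsto\int_c\varphi$ for some $\varphi\in\Sy_\beta$.
\end{recall}

\begin{definition}\label{hecke}
Let $i\in I$, $n>0$ and $\beta'=\beta+n\alpha_i$. On $\Lq(\beta)$ we have the vector bundle $K=\ker\tau_i$. Let $g:\mathbb G\to\Lq(\beta)$ be the Grassmann bundle of the subspaces $K'\subseteq K$ of codimension $n$, and put $F=K/K'$. Let $\Pq\subseteq\mathbb G$ be the zero scheme of the section of $E_i^*\otimes F$ induced by $\sigma_i$.

At a point of $\Pq$ define
$$E_i'=\tilde E_i/K',\qquad E'_j=E_j\quad(j\neq i).$$
Let $\tau_i'$ be the projection, let $\sigma_i'$ be the composition of $E_i'\to E_i$ with $\sigma_i$, and keep the other maps. Then $\tau_i'\sigma_i'=0$, because $\sigma_i(E_i)\subseteq K'$. The compositions $E_j\to E_i'\to E_j$ are the same as before, so the equations at the other vertices still hold. Finally $E'$ is nilpotent, and it is stable because $\tau_i'$ is surjective.

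We obtain a proper morphism $r:\Pq_{red}\to\Lq(\beta')$ and an exact sequence $0\to F\to E_i'\to E_i\to0$. Define
$$\Theta_i^{(n)}:Z(\beta)\to Z(\beta'),\qquad c\mapsto r_*\,0^!g^*c,$$
where $0^!$ is the refined intersection with the zero section of $E_i^*\otimes F$ (see \cite[\S6.2 and \S14.1]{Fu}). The dimensions match, since
$$n(\mathrm{rk}\,K-n)-n\beta_i=n\big(\lambda_i-(\alpha_i|\beta)-n\big)=d(\lambda,\beta')-d(\lambda,\beta).$$
\end{definition}

\begin{lemma}\label{represent}
If $c$ represents $x\in\UU^+_\beta$, then $\Theta_i^{(n)}c$ represents $\pm e_i^{(n)}x$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be the Chern roots of $F$, let $z_{j,b}$ be those of $E_j$, and let $k_b$ be those of $K$. For $\varphi\in\Sy_{\beta'}$ the projection formula gives
$$\int_{\Theta_i^{(n)}c}\varphi=\int_cg_*\Big(\varphi(u,z)\prod_{a,b}(u_a-z_{i,b})\Big).$$
Put $\chi(u)=\prod_b(u-k_b)$. For a symmetric polynomial $\psi$, the Gysin formula for Grassmann bundles (see \cite[Chapter IV]{FP}) reads
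$$g_*\psi(u)=\sum_{|S|=n}\frac{\psi(k_S)}{\prod_{a\in S,\,b\notin S}(k_a-k_b)}
=\frac1{n!}\,\big[(u_1\cdots u_n)^{-1}\big]\frac{\psi(u)\prod_{a\neq b}(u_a-u_b)}{\prod_a\chi(u_a)}.$$
The bracket denotes a coefficient of the expansion in powers of the $u_a^{-1}$'s, and the second equality is the residue theorem. All three expressions vanish if $n>\mathrm{rk}\,K$.

From the exact sequence $0\to K\to\tilde E_i\to E_i\to0$ we get
$$\chi(u)=u^{\lambda_i}\prod_{j\neq i}\prod_b(u-z_{j,b})^{m_{ij}}\Big/\prod_b(u-z_{i,b}).$$
Therefore $\int_{\Theta_i^{(n)}c}\varphi=\pm\frac1{n!}\int_c\varphi'$, with a sign independent of $\varphi$, where
$$\varphi'=\big[(u_1\cdots u_n)^{-1}\big]\ \varphi\,\frac{\omega_{\lambda,\beta'}}{\omega_{\lambda,\beta}}\ \in\Sy_\beta .$$
By hypothesis $\int_c\varphi'=\langle x,\varphi'\rangle_\lambda$, and by definition \ref{pairing} this is $\langle e_i^nx,\varphi\rangle_\lambda$.
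\end{proof}

\begin{lemma}\label{span}
If $\beta'\neq0$, then $Z(\beta')$ is the sum of the images of the maps $\Theta_i^{(n)}$ ($i\in I$, $0<n\leq\beta'_i$).
\end{lemma}

\begin{proof}
Consider the upper semicontinuous functions $\varepsilon_i=\dim\ker\sigma_i$, and denote by $\varepsilon_i(X)$ the generic value on a component $X$ of $\Lq(\beta')$. By nilpotency $\varepsilon_i(X)>0$ for some $i$. Fix $i$. We show, by descending induction on $n=\varepsilon_i(X)>0$, that $[X]$ lies in the sum of the images.

Let $\beta=\beta'-n\alpha_i$. On $\Pq$ we have $\varepsilon_i(E')=\varepsilon_i(E)+n$. Let $\Pq^0$ be the part of $\Pq$ over the open set $\{\varepsilon_i=0\}\subseteq\Lq(\beta)$. There the section defining $\Pq$ is regular, and $\Pq^0$ is the Grassmann bundle of the rank $n$ quotients of $K/\sigma_i(E_i)$.

The map $r$ is a bijection from $\Pq^0$ onto $\{\varepsilon_i=n\}\subseteq\Lq(\beta')$. Indeed its inverse is given by $E_i=E_i'/\ker\sigma_i'$ and $K'=\ker\tau_i'$. Hence there is a component $X_0$ of $\Lq(\beta)$ such that the part of $\Pq^0$ over $X_0$ maps injectively onto a dense subset of $X$. As the characteristic is zero, this map has degree one.

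It follows that $\Theta_i^{(n)}[X_0]-[X]$ is supported on $r(\Pq\setminus\Pq^0)\subseteq\{\varepsilon_i>n\}$. So it is an integral combination of components to which the inductive hypothesis applies.
\end{proof}

\begin{theorem}\label{criterion}
Let $\beta\in Q_+$ and $\lambda\geq\beta$. An element $x\in\UU^+_\beta$ is integral if and only if $\langle x,\varphi\rangle_\lambda\in\Z$ for all $\varphi\in\Sy_\beta$. Consequently:

i) every homomorphism $\UU^+_{\Z,\beta}\to\Z$ is of the form $\langle\,\cdot\,,\varphi\rangle_\lambda$ with $\varphi\in\Sy_\beta$;

ii) if $k$ is a ring, $x\in\UU^+_{k,\beta}$ and $\langle x,\Sy_\beta\rangle_\lambda=0$, then $x=0$.
\end{theorem}

\begin{proof}
The point $\Lq(0)$ represents $1$. By lemma \ref{represent}, every homogeneous element of $\uz^+$ is represented by a cycle. By lemmas \ref{represent} and \ref{span} and induction on the height, every cycle represents an element of $\uz^+$.

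Let $x\in\UU^+_\beta$ pair integrally with $\Sy_\beta$. It is represented by some $c\in\Q\otimes Z(\beta)$, and recall \ref{kirwan} shows that $c\in Z(\beta)$. So $c$ also represents an integral element, which is $x$ by proposition \ref{descend},ii). The converse is proposition \ref{descend},i). Statements i) and ii) follow from remark \ref{pure}.
\end{proof}

\section{The integral form of $\UU$}\label{whole}

We now extend the criterion to the whole enveloping algebra.

\begin{theorem}\label{main}
Let $A$ be a symmetric generalized Cartan matrix and let $L$ be an even lattice adapted to $A$. Then
$$\uz=\{u\in\UU\mid uV_\Z\subseteq V_\Z\}.$$
In particular $\uz\otimes k$ acts faithfully on $V_\Z\otimes k$ for every field $k$.
\end{theorem}

\begin{proof}
One inclusion is lemma \ref{stable}. For the other, suppose that $u\notin\uz$ preserves $V_\Z$. Choose homogeneous $\Z$-bases $\{x_r\}$ of $\uz^+$ and $\{y_s\}$ of $\uz^-$, and write
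$$u=\sum_{r,s}x_r\,g_{rs}\,y_s,\qquad g_{rs}\in\UU^0 .$$
By recall \ref{triang} we can subtract an integral element and assume that no nonzero $g_{rs}$ lies in $\uz^0$.

Let $\mathcal B\subseteq Q_+$ be the finite set of the weights of the $\Omega(y_s)$'s for which $y_s$ occurs in $u$. Choose $\lambda^0\in\Z_{>0}^I$ such that $\beta'\mapsto\sum_i\lambda^0_i\beta'_i$ is injective on $\mathcal B$, and let $\beta\in\mathcal B$ give the minimum. Fix $s_0$ such that $y_{s_0}$ occurs in $u$ and $\Omega(y_{s_0})$ has weight $\beta$.

Take any $\lambda^1\in\Z^I$, and put $\lambda=n\lambda^0+\lambda^1$ and $\mu=-\sum_i\lambda_i\varpi_i$. For all large $n$:

a) $\lambda\geq\beta$, and $\lambda$ is also $\geq$ the weights of all the $x_r$'s occurring in $u$;

b) $d(\lambda,\beta-\beta')<0$ for every $\beta'\in\mathcal B\setminus\{\beta\}$.

By theorem \ref{criterion},i) and lemma \ref{dual} there is $w\in V_\Z\cap M^{d(\lambda,\beta)}v_{\mu+\beta}$ such that $y_sw=\delta_{s,s_0}v_\mu$ whenever $\Omega(y_s)$ has weight $\beta$. If $\Omega(y_s)$ has weight $\beta'\in\mathcal B\setminus\{\beta\}$, then $y_sw$ lies in $M^{d(\lambda,\beta-\beta')}v_{\mu+\beta-\beta'}$ because the conformal weight is preserved, and this space is zero by b). Hence
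$$uw=\sum_rg_{rs_0}(-\lambda)\,x_rv_\mu\in V_\Z .$$
By a), formulas \eqref{cauchy} and \eqref{matrix} and theorem \ref{criterion}, all the numbers $g_{rs_0}(-\lambda)$ are integers.

So the polynomial $n\mapsto g_{rs_0}(-n\lambda^0-\lambda^1)$ takes integer values for all large $n$, hence also for $n=0$. Since $\lambda^1$ was arbitrary, $g_{rs_0}\in\uz^0$ for all $r$, which is a contradiction.

Finally, if $u\in\uz$ acts as zero on $V_\Z/mV_\Z$ for some $m>0$, then $u/m$ preserves $V_\Z$ and so $u\in m\uz$. This gives the faithfulness over the prime fields, hence over all fields.
\end{proof}

\section{Coverings of the Dynkin graph}\label{coverings}

\begin{definition}\label{immersion}
A morphism of finite graphs $\pi:\Gamma'\to\Gamma$ is an \emph{immersion} if, for each vertex $v$, it maps the edges at $v$ injectively to the edges at $\pi(v)$. It is a \emph{covering} if these maps are bijective and $\pi$ is surjective.

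An immersion induces a homomorphism of Hopf algebras
$$\pi^*:\UU^+(\Gamma)\to\UU^+(\Gamma'),\qquad e_i\mapsto\sum_{\pi(v)=i}e_v .$$
Indeed the $e_v$'s in one fibre commute, and a vertex over $j$ is joined to the fibre over $i$ by at most $m_{ij}$ edges, so the Serre relations hold. Moreover $\pi^*$ maps $\exp(e_it)$ to $\prod_v\exp(e_vt)$, so it preserves integrality.
\end{definition}

\begin{example}\label{slc}
A simply laced cover of the symmetric matrix $A$ (\cite{HKL}, \cite{Ma1}) is a finite simple graph whose vertices are partitioned into nonempty fibres indexed by $I$, with no edges inside a fibre, such that each vertex over $j$ has exactly $m_{ij}$ neighbours over $i\neq j$. By K\"onig's theorem the $m_{ij}$-regular bipartite graph between two fibres is a disjoint union of $m_{ij}$ perfect matchings. Hence a simply laced cover is a covering of $\Gamma$.
\end{example}

We begin with a covering of a special kind.

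\begin{notation}\label{cyclic}
Fix an edge $\kappa_0$ of $\Gamma$. Consider the graph with vertex set $I\times\Z$ having, for every $n\in\Z$, an edge from $(\kappa',n)$ to $(\kappa'',n)$ for each $\kappa\neq\kappa_0$, and an edge from $(\kappa_0',n+1)$ to $(\kappa_0'',n)$. Given $N>0$, let $\hat\Gamma$ be its full subgraph on $I\times\{-N,\dots,N\}$. The projection $\hat\pi:\hat\Gamma\to\Gamma$ is an immersion.
\end{notation}

\begin{proposition}\label{unroll}
Let $x\in\UU^+_\beta$, where $\beta$ has height $N$. If $\hat\pi^*x$ is integral, then so is $x$.
\end{proposition}

\begin{proof}
Let $\lambda\geq\beta$ and $\varphi\in\Sy_\beta$. In $\omega_{\lambda,\beta}$ replace each $z_a^{-\lambda_{i_a}}$ by $(z_a-1)^{-\lambda_{i_a}}$, and replace each factor $(z_a-z_b)^{-1}$ belonging to $\kappa_0$ by $(z_a-qz_b)^{-1}$. Multiply the result by $\varphi(z_1-1,\dots,z_N-1)$ and call it $R_{\mathbf i}(q)$.

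Write $x=\sum_{\mathbf i}x_{\mathbf i}\,e_{i_1}\cdots e_{i_N}$ and put
$$\rho(q)=\sum_{\mathbf i}x_{\mathbf i}\Res_\infty R_{\mathbf i}(q)\in\Q[q^{\pm1}].$$
For $q=1$ only the point $(1,\dots,1)$ contributes in lemma \ref{local}, so $\rho(1)=\langle x,\varphi\rangle_\lambda$.

Now let $q$ be a transcendental number. The points which contribute have coordinates $c_a=q^{n_a}$ with $|n_a|\leq N$. Such points correspond to the words $((i_a,n_a))_a$ of $\hat\Gamma$ lying over $\mathbf i$. Let $\hat\beta$ be the weight of one of these words, and substitute $z_a=q^{n_a}(1+y_a)$.

A linear factor of $R_{\mathbf i}(q)$ which vanishes at $\mathbf c$ becomes a power of $q$ times $y_a$ or $y_a-y_b$. Up to a power of $q$, these factors together give the function $\omega_{\hat\lambda,\hat\beta}(y)$ of $\hat\Gamma$, where $\hat\lambda_{(i,n)}=\delta_{n,0}\lambda_i$. The remaining linear factors are invertible power series over
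$$\mathcal O=\Z[q^{\pm1},(1-q^n)^{-1}\mid n>0].$$
Thus $R_{\mathbf i}(q)\,dz_1\cdots dz_N=\psi_{\hat\beta}\;\omega_{\hat\lambda,\hat\beta}\,dy_1\cdots dy_N$, where $\psi_{\hat\beta}$ is a power series over $\mathcal O$. It is symmetric in the variables of each colour $(i,n)$ and depends only on $\hat\beta$. Lemma \ref{local} gives
$$\rho(q)=\sum_{\hat\beta}\big\langle(\hat\pi^*x)_{\hat\beta},\psi_{\hat\beta}\big\rangle_{\hat\lambda},$$
and this lies in $\mathcal O$ by proposition \ref{descend},i).

Since $\mathcal O\subseteq\Z((q))$, the Laurent polynomial $\rho$ has integer coefficients. So $\langle x,\varphi\rangle_\lambda=\rho(1)\in\Z$, and theorem \ref{criterion} applies.
\end{proof}

\begin{proposition}\label{forest}
An element $x\in\UU^+(\Gamma)$ is integral if and only if $\pi^*x$ is integral for every immersion $\pi$ of a finite forest in $\Gamma$.
\end{proposition}

\begin{proof}
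It is enough to find a suitable forest when $x$ is homogeneous of height $N>0$ and not integral. Consider the immersions $\pi:\Gamma'\to\Gamma$ such that $\pi^*x$ has a non integral homogeneous component $x'$ whose weight involves all the vertices of $\Gamma'$. The inclusion of the full subgraph on the support of the weight of $x$ is one of them, and each of them has at most $N$ vertices. Choose one with the largest number of vertices and, among these, the smallest number of edges.

Suppose that $\Gamma'$ contains a cycle (possibly of length two), and let $\kappa_0$ be an edge of it. By proposition \ref{unroll}, $\hat\pi^*x'$ has a non integral component. Let $\Gamma''$ be the full subgraph of $\hat\Gamma'$ on the support of its weight. Then $\Gamma''\to\Gamma$ is again one of the immersions under consideration.

The map $\Gamma''\to\Gamma'$ is surjective on the vertices. By our choice it is bijective on the vertices, so injective on the edges, and then by our choice again it is an isomorphism. But the chosen cycle passes through $\kappa_0$ exactly once, so it has no closed lift to $\hat\Gamma'$. This contradiction shows that $\Gamma'$ is a forest.
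\end{proof}

\begin{theorem}\label{cover}
Let $\pi:\Gamma'\to\Gamma$ be a covering, for instance a simply laced cover, and let $A$ and $B$ be the matrices of $\Gamma$ and $\Gamma'$. Then $x\in\UU^+(\Gamma)$ is integral if and only if $\pi^*x$ is integral.

The induced homomorphism $\um_A\to\um_B$ is a closed immersion of group schemes over $\Z$. In particular $\um_A(k)\to\um_B(k)$ is injective for every ring $k$.
\end{theorem}

\begin{proof}
Every immersion of a forest in $\Gamma$ lifts to an immersion in $\Gamma'$, so the first claim follows from proposition \ref{forest}. By remark \ref{pure}, applied to the components of each height, the transpose of $\pi^*$ is a surjection of the graded duals. These are the coordinate rings of the two group schemes.
\end{proof}

\section{$\pi$-systems and a congruence modulo $p$}\label{pi}

\begin{recall}[\cite{Ma1}]\label{pirecall}
Let $B$ be a symmetric generalized Cartan matrix with root lattice $Q_B$. Let $\gamma_i$ ($i\in I$) be linearly independent positive real roots of $B$ such that no difference $\gamma_i-\gamma_j$ is a root. Then $A=((\gamma_i|\gamma_j))$ is a generalized Cartan matrix.

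Let $e_{\gamma_i}$ be a root vector of weight $\gamma_i$ which is conjugate to a Chevalley generator under the group generated by the automorphisms $\exp(\mathrm{ad}\,e_j)\exp(-\mathrm{ad}f_j)\exp(\mathrm{ad}\,e_j)$. Then $e_i\mapsto e_{\gamma_i}$ defines a homomorphism of Hopf rings $\iota:\uz^+(A)\to\uz^+(B)$, hence a homomorphism $\iota:\um_A(k)\to\um_B(k)$.

We denote by $n$ the exponent of the torsion subgroup of $Q_B/\sum_i\Z\gamma_i$.
\end{recall}

\begin{example}\label{e8}
The inclusion of root systems $A_8\subseteq E_8$ gives a $\pi$-system of type $A_8^{(1)}$ in $E_8^{(1)}$, with $n=3$. On the integral root spaces of the minimal imaginary root (see \cite{Ga}), $\iota$ is, up to sign, the inclusion of the lattice $A_8$ in the lattice $E_8$, which has index $3$. So $\iota\otimes\F_3$ has a kernel already on the Lie algebra.
\end{example}

Thus the analogue of theorem \ref{cover} is false, and we have to use the fact that the elements of $\um(k)$ are group-like.

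\begin{notation}\label{tau}
Let $k$ be a field, $C$ a $k$-algebra and $\mathbf H=(H_i)_{i\in I}$ a family of elements of $1+zC[[z]]$. For $u\in\um_A(k)$ set
$$T_{\lambda,\beta}(u;\mathbf H)=\Big\langle u_\beta,\prod_aH_{i_a}(z_a)\Big\rangle_\lambda\in C.$$
\end{notation}

\begin{proposition}\label{frob}
Let $k$ have characteristic $p>0$. For all $\lambda\in\N^I$ and $\beta\in Q_+$ there is a constant $\xi\in\F_p^\times$ such that
$$T_{p\lambda,p\beta}\big(u;\mathbf H(z^p)\big)=\xi\,T_{\lambda,\beta}(u;\mathbf H)^p .$$
\end{proposition}

\begin{proof}
Let $d=d(\lambda,\beta)$, so that $d(p\lambda,p\beta)=p^2d$. If $d<0$ both sides vanish, so assume $d\geq0$. Let $\varphi\in\Sy_{p\beta}$ be homogeneous of degree $pd$, let $N$ be the height of $p\beta$, and put
$$P(z)=z(z-1)\cdots(z-p+1),\qquad R=\varphi\big(P(z_1),\dots,P(z_N)\big)\;\omega_{0,p\beta}\prod_aP(z_a)^{-\lambda_{i_a}} .$$
At infinity, $R$ is the sum of $\varphi(z_1^p,\dots,z_N^p)\,\omega_{p\lambda,p\beta}$, which has degree $-N$, and of terms of lower degree. Hence $\Res_\infty R=\langle\mathbf i,\varphi(z^p)\rangle_{p\lambda}$.

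The points which contribute in lemma \ref{local} lie in $\{0,\dots,p-1\}^N$. Such a point $\mathbf c$ divides $\mathbf i$ into $p$ subwords, with weights $\boldsymbol\beta=(\beta^0,\dots,\beta^{p-1})$. The differences of distinct roots of $P$ are prime to $p$, so
$$R(\mathbf c+\mathbf y)=\psi_{\boldsymbol\beta}(\mathbf y)\prod_{s=0}^{p-1}\omega_{\lambda,\beta^s},\qquad
\psi_{\boldsymbol\beta}=\varphi\big(P(c_1+y_1),\dots,P(c_N+y_N)\big)\,\eta_{\boldsymbol\beta}.$$
Here $\omega_{\lambda,\beta^s}$ is taken in the variables $y_a$ with $c_a=s$, and $\eta_{\boldsymbol\beta}$ is an invertible power series over $\Z_{(p)}$ which does not depend on $\varphi$. As a function of the $p$ groups of coloured variables, $\psi_{\boldsymbol\beta}$ is symmetric in each colour of each group and depends only on $\boldsymbol\beta$.

Summing over all the divisions of a word into $p$ subwords gives the iterated coproduct $\Delta:\UU^+\to(\UU^+)^{\otimes p}$. Therefore, for $x\in\UU^+_{\Z,p\beta}$,
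\begin{equation}\label{sheets}
\langle x,\varphi(z^p)\rangle_{p\lambda}=\sum_{\boldsymbol\beta}\big\langle\Delta(x)_{\boldsymbol\beta},\psi_{\boldsymbol\beta}\big\rangle\quad\text{in }\Z_{(p)},
\end{equation}
where the pairing on the right is the tensor product of $p$ pairings $\langle\ ,\ \rangle_\lambda$.

Reduce \eqref{sheets} modulo $p$, extend it linearly to $x\in\UU^+_{k,p\beta}$, and take $x=u_{p\beta}$. Since $u$ is group-like,
$$\Delta(x)_{\boldsymbol\beta}=u_{\beta^0}\otimes\dots\otimes u_{\beta^{p-1}}.$$
Modulo $p$ we have $P(z)=z^p-z$, so $R$ is invariant under the simultaneous translation $z_a\mapsto z_a+1$. Hence the term indexed by $\boldsymbol\beta$ does not change when $\boldsymbol\beta$ is permuted cyclically. The orbits of size $p$ contribute zero, and only $\boldsymbol\beta=(\beta,\dots,\beta)$ is left.

This last term involves only the component of $\psi_{\boldsymbol\beta}$ of total degree $pd$. Since $P(c_a+y_a)\equiv y_a^p-y_a$, that component is $\xi\varphi(\mathbf y)$, with $\xi=(-1)^{pd}\eta_{\boldsymbol\beta}(0)$. So
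$$\langle u_{p\beta},\varphi(z^p)\rangle_{p\lambda}=\xi\,\langle u_\beta^{\otimes p},\varphi\rangle .$$
By linearity this also holds when $\varphi$ has coefficients in $C$. The claim is the case where $\varphi$ is the component of degree $pd$ of $\prod_aH_{i_a}(z_a)$.
\end{proof}

\begin{lemma}\label{available}
In the situation of recall \ref{pirecall}, let $k$ be a field and let $x\in\UU^+_{k,\beta}(A)$ satisfy $\iota(x)=0$. Then
$$\Big\langle x,\prod_aG_{i_a}(z_a)^n\Big\rangle_{n\lambda}=0$$
for every $\lambda\in\N^I$, every $k$-algebra $C$ and all $G_i\in1+zC[[z]]$.
\end{lemma}

\begin{proof}
Let $L$ be a lattice adapted to $B$, and let $s_j$ be a simple reflection of $B$. The operator $\exp(e_j)\exp(-f_j)\exp(e_j)$ is an automorphism of the vertex algebra $V$. It maps $V_\Z$ onto itself, preserves the conformal weight and sends $Mv_\gamma$ to $Mv_{s_j\gamma}$. So it sends $v_\gamma$ to $\pm v_{s_j\gamma}$, and conjugates $X_\gamma$ into $\pm X_{s_j\gamma}$. Consequently $e_{\gamma_i}$ acts on $V$ as $\pm X_{\gamma_i}$.

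By the definition of $n$, and since $Q_B$ is a direct summand of $L$, there are homomorphisms $\theta_j:L\to\Z$ ($j\in I$) with $\theta_j(\gamma_i)=n\delta_{ij}$. As $L$ is adapted, every homomorphism $Q_B\to\Z$ is the scalar product with an element of $L$. So there is $\mu\in L$ with $(\mu|\gamma_i)=-n\lambda_i$ for all $i$.

Formula \eqref{matrix} now turns $\iota(x)v_\mu=0$ into
$$\Big\langle x,\prod_aH_{\gamma_{i_a}}(z_a)\Big\rangle_{n\lambda}=0\quad\text{in }M_\Z\otimes k .$$
To conclude, apply the homomorphism $M_\Z\otimes k\to C$ given by $H_\gamma\mapsto\prod_jG_j^{\theta_j(\gamma)}$ (see remark \ref{poly}).
\end{proof}

\begin{theorem}\label{pisystem}
Let $B$ be a symmetric generalized Cartan matrix and let $A$ be the matrix of a linearly independent $\pi$-system of positive real roots of $B$. For every field $k$ the homomorphism
$$\iota:\um_A(k)\to\um_B(k)$$
is injective. If $n$ is invertible in $k$, then $\iota:\uz^+(A)\otimes k\to\uz^+(B)\otimes k$ is injective as well.
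\end{theorem}

\begin{proof}
Let $H_i=1+\sum_{m>0}h_{i,m}z^m$, where the $h_{i,m}$'s are indeterminates, and let $C$ be an algebraic closure of the field they generate over $k$. By \eqref{cauchy} and theorem \ref{criterion},ii), for $x\in\UU^+_{k,\beta}(A)$ and $\lambda\geq\beta$ we have
\begin{equation}\label{generic}
\Big\langle x,\prod_aH_{i_a}(z_a)\Big\rangle_\lambda=0\ \Longrightarrow\ x=0 .
\end{equation}
Since the $\gamma_i$'s are linearly independent, $\iota$ sends different weights to different weights. So we can argue one weight at a time.

If $n$ is invertible in $k$, each $H_i$ has an $n$-th root in $1+zC[[z]]$. Then both claims follow from lemma \ref{available} and \eqref{generic}.

Otherwise $k$ has characteristic $p$, and $n=p^rn'$ with $n'$ prime to $p$. Let $u\in\um_A(k)$ satisfy $\iota(u)=1$, let $\beta\neq0$ and let $\lambda\geq\beta$. As $C$ is perfect and $n'$ is invertible in it, each series $H_i(z^{p^r})$ has an $n$-th root in $1+zC[[z]]$. Lemma \ref{available}, applied to $u_{p^r\beta}$, gives
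$$T_{p^rn'\lambda,\,p^r\beta}\big(u;\mathbf H(z^{p^r})\big)=0 .$$
Using proposition \ref{frob} $r$ times we find $T_{n'\lambda,\beta}(u;\mathbf H)^{p^r}=0$. By \eqref{generic} this forces $u_\beta=0$. Hence $u=1$.
\end{proof}

\appendix
\section{List of symbols}

\noindent
\begin{tabular}{ll}
$\Gamma$, $A$, $Q$, $d(\lambda,\beta)$ & Notation \ref{graph}\\
$\UU$, $\UU^\pm$, $\UU^0$, $\uz$, $\Omega$ & Definition \ref{env}\\
$\UU^+_{k,\beta}$, $\um$ & Definition \ref{group}\\
$\Sy_\beta$ & Notation \ref{sym}\\
$M$, $M_\Z$, $V$, $V_\Z$, $H_\gamma$, $v_\mu$ & Definition \ref{fock}\\
$\varpi_i$ & Definition \ref{adapted}\\
$Y_\gamma$, $X_\gamma$ & Recall \ref{vo}\\
$\omega_{\lambda,\beta}$, $\langle\ ,\ \rangle_\lambda$ & Definition \ref{pairing}\\
$\Res_\infty$, $\Res_{\mathbf c}$ & Notation \ref{residues}\\
$\Mq(\beta)$, $\Lq(\beta)$, $Z(\beta)$ & Recall \ref{quiver}, Notation \ref{cycles}\\
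$\Theta_i^{(n)}$ & Definition \ref{hecke}\\
$\pi^*$ & Definition \ref{immersion}\\
$\iota$, $T_{\lambda,\beta}$ & Recall \ref{pirecall}, Notation \ref{tau}
\end{tabular}

\end{document}
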